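\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\KHI}{KHI}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pt}{pt}
\newcommand{\muu}{\mu^{\mathrm{orb}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
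\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}

\title[Meridian-traceless representations in homology spheres]{Meridian-traceless $\SU(2)$--representations for links in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a link in an integer homology sphere $Y$. We show that $\pi_1(Y-L)$ has an irreducible meridian-traceless representation in $\SU(2)$, except when $L$ is an unknot, a Hopf link or a connected sum of Hopf links inside a ball and all $\SU(2)$--representations of $\pi_1(Y)$ are central. The same holds for links with null-homologous components if the exponent of $H_1(Y)$ divides four times an odd prime power, and a version for non-abelian $\SL(2,\bC)$--representations holds in every rational homology sphere. The case $Y=S^3$ is a theorem of Xie and Zhang. The proof classifies the links with minimal singular instanton homology, which also settles their conjecture about the link L8n8.
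\end{abstract}

\maketitle

\section{Introduction}

The chain complexes of instanton Floer homology are built from representations of the fundamental group in $\SU(2)$, so lower bounds on Floer homology lead to existence theorems for representations. For the complement of a link, the representations that occur are the \emph{meridian-traceless} ones, which send the meridian of every component to a matrix of trace zero. An $\SU(2)$--representation is \emph{irreducible} if its image is non-abelian.

Kronheimer and Mrowka \cite[Corollary 7.17]{KM-suture} found an irreducible meridian-traceless representation for every non-trivial knot in $S^3$. Xie and Zhang extended this to links. By a \emph{tree of unknots} we mean the unknot, the Hopf link, or a connected sum of Hopf links. A split union of such links is a \emph{forest of unknots} \cite{BatsonSeed}.

\begin{Theorem}[{\cite[Theorem 1.5]{XZ}}]\label{thm_XZ}
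The trees of unknots are the only links in $S^3$ without irreducible meridian-traceless $\SU(2)$--representations.
\end{Theorem}

This leads to the following question.

\begin{Question}\label{question_main}
What is the analogue of Theorem \ref{thm_XZ} for links in other $3$--manifolds?
\end{Question}

Li and Ye raised this question for null-homologous knots in rational homology spheres \cite[Theorem 1.5 and the remark after it]{LY-enhanced}. They proved the Floer-theoretic statement needed for knots, and pointed out that the non-degeneracy of the generators was missing. For links there is a further difficulty. The proof of Theorem \ref{thm_XZ} begins by shrinking components to small unknots through a homotopy, and this uses the fact that $S^3$ is simply connected. In a related direction, Daemi and Scaduto \cite[Theorem 6.1]{DS} determined when the instanton homology of an admissible link is non-zero. There are no abelian representations in that setting, whereas the links considered here always have them.

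Throughout, $Y$ is a closed, connected, oriented $3$--manifold. A \emph{local} tree or forest of unknots in $Y$ is the image of a tree or forest of unknots in $B^3$ under an embedding $B^3\hookrightarrow Y$. Our main result is as follows.

\begin{Theorem}\label{thm_main}
Let $L\subset Y$ be a non-empty link whose components are null-homologous. Assume one of the following:
\begin{enumerate}
\item[(a)] $H_1(Y;\bZ)$ is annihilated by $4q^k$ for some odd prime $q$ and some $k\ge1$;
\item[(b)] $H_1(Y;\bZ)$ surjects onto $\bZ/4$, and either $H_1(Y;\bZ/2)\cong\bZ/2$ or the components of $L$ are null-homotopic.
\end{enumerate}
Then $\pi_1(Y-L)$ has no irreducible meridian-traceless $\SU(2)$--representation if and only if $L$ is a local tree of unknots and every $\SU(2)$--representation of $\pi_1(Y)$ has image in $\{\pm1\}$.
\end{Theorem}

Case (b) is elementary, and the substance of the theorem is Case (a). In an integer homology sphere all the hypotheses are automatic, so we obtain the following.

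\begin{Corollary}\label{cor_ZHS}
Let $L$ be any non-empty link in an integer homology sphere $Y$. If $L$ is not a local tree of unknots, then $\pi_1(Y-L)$ has an irreducible meridian-traceless $\SU(2)$--representation. If $L$ is a local tree of unknots, then it has one exactly when $\pi_1(Y)$ has an irreducible $\SU(2)$--representation.
\end{Corollary}

Whether the last condition holds for all $Y\ne S^3$ is Problem 3.105(A) of \cite{Kirby}. For $\SL(2,\bC)$ we can list the exceptions in all rational homology spheres.

\begin{Theorem}\label{thm_SL2}
Let $L$ be a non-empty link with null-homologous components in a rational homology sphere $Y$. Every meridian-traceless $\SL(2,\bC)$--representation of $\pi_1(Y-L)$ has abelian image if and only if $Y\cong\#^r\,\mathbb{RP}^3$ for some $r\ge0$ and $L$ is a local tree of unknots.
\end{Theorem}

\begin{remark}
In Theorem \ref{thm_main} it is not enough that $L$ be null-homologous as a whole, and some hypothesis on $Y$ is necessary; see Remark \ref{rmk_examples}. We have not been able to decide whether its conclusion holds in every rational homology sphere. For such manifolds, (a) is used only in Lemma \ref{lem_dihedral}.
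\end{remark}

Both theorems rest on a classification result for the reduced singular instanton homology $\II^\natural$ of \cite{KM-unknot}. We write $\II^\sharp(Y)$ for framed instanton homology and use complex coefficients.

\begin{Theorem}\label{thm_minimal}
Let $L$ be a link with $n\ge1$ components, all null-homologous, in a rational homology sphere $Y$. For every $p\in L$,
\begin{equation}\label{eqn_lower_bound}
\dim\II^\natural(Y,L,p)\ \ge\ 2^{n-1}\dim\II^\sharp(Y)\ \ge\ 2^{n-1}|H_1(Y;\bZ)|.
\end{equation}
The two ends of \eqref{eqn_lower_bound} agree for all $p$ if and only if $\dim\II^\sharp(Y)=|H_1(Y;\bZ)|$ and $L$ is a local forest of unknots.
\end{Theorem}

The case $n=1$ is due to Li and Ye \cite{LY-Heegaard,LY-enhanced}. For $Y=S^3$, Xie and Zhang reduced the classification to the conjecture that the link L8n8 does not attain the bound \cite[Conjecture 5.3]{XZ}. Theorem \ref{thm_minimal} proves this conjecture. They also explained how a comparison with Heegaard Floer homology, of the kind recently announced in \cite{Iso}, would bear on it. Our proof uses neither such a comparison nor computer calculations.

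We follow the general plan of \cite{XZ,XZ-forest}: a link without irreducible representations has minimal instanton homology, and minimality forces its sublinks to bound simple surfaces. There are four new steps. First, a reduction modulo $q$ turns a degenerate abelian representation into an irreducible one. Second, instanton homology with generic local coefficients is shown to depend only on the \emph{homology} classes of the components that carry the local system. Third, the convexity of the Thurston norm reduces all cycles in the linking graph to $T(3,3)$, its mirror, and L8n8. Fourth, L8n8 is excluded by skein triangles. The last two steps replace Sections 5--7 and the appendix of \cite{XZ}.

Section \ref{sec_main} deduces the theorems from a list of propositions. Section \ref{sec_instanton} develops the required properties of instanton homology. Section \ref{sec_top} derives their topological consequences, and Section \ref{sec_cycles} rules out cycles.

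\section{The main result}\label{sec_main}

Let $L=K_1\cup\dots\cup K_n\subset Y$ be a link with null-homologous components, $X$ its exterior, and $\mu_1,\dots,\mu_n$ its meridians. Put $H=H_1(Y;\bZ)$. Except in Lemmas \ref{lem_forest_reps} and \ref{lem_Q8} and in Case (b) of Theorem \ref{thm_main}, we assume that $Y$ is a rational homology sphere. Then the inclusion $X\subset Y$ and the linking numbers with the components give an isomorphism
\begin{equation}\label{eqn_H1}
H_1(X;\bZ)\cong H\oplus\bZ\mu_1\oplus\dots\oplus\bZ\mu_n.
\end{equation}
We identify $\SU(2)$ with the unit quaternions, so that the traceless elements are the purely imaginary ones, and we identify $\UU(1)$ with the circle through $\bfi$.

\begin{Lemma}\label{lem_forest_reps}
Let $L$ be a local forest of unknots and let $G$ be $\SU(2)$ or $\SL(2,\bC)$. All meridian-traceless representations $\pi_1(X)\to G$ are abelian if and only if $L$ is a local tree and all representations $\pi_1(Y)\to G$ are central.
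\end{Lemma}

\begin{proof}
The group $\pi_1(X)$ is the free product of $\pi_1(Y)$ and the groups of the trees that make up $L$. The group of a tree is generated by one meridian for each component, and the generators of linked components commute. Commuting traceless elements of $G$ agree up to sign. So the images of the meridian-traceless representations of a tree are the groups $\{\pm1,\pm g\}$, where $g$ is an arbitrary traceless element. Only $\pm1$ commute with all such $g$, and the lemma follows.
\end{proof}

Let $\Theta$ be the set of homomorphisms $\theta:\pi_1(X)\to\UU(1)$ with $\theta(\mu_j)=\pm\bfi$ for all $j$. We call $\theta\in\Theta$ \emph{degenerate} if $H^1(X;\bC_{\theta^2})\neq0$. The next lemma combines binary dihedral representations, as in \cite{Klassen} and \cite[Proposition 3.4]{XZ}, with a reduction modulo $q$ familiar from \cite{CG}.

\begin{Lemma}\label{lem_dihedral}
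Assume Condition (a) of Theorem \ref{thm_main}. If some $\theta\in\Theta$ is degenerate, then $\pi_1(X)$ has an irreducible meridian-traceless $\SU(2)$--representation.
\end{Lemma}

\begin{proof}
By \eqref{eqn_H1} we can write $\theta=\theta_0\theta_1$ with $\theta_0^4=1$ and $\theta_1^{q^k}=1$. Then $\theta_0\in\Theta$. Let $w=\theta_0^2:\pi_1(X)\to\{\pm1\}$, and let $\zeta$ be a primitive $q^k$--th root of unity. The differentials in the cellular cochain complex of $X$ with coefficients in $\bC_{\theta^2}$ are matrices over $\bZ[\zeta]$. The ring map $\bZ[\zeta]\to\bF_q$, $\zeta\mapsto1$, sends them to the differentials for the coefficients $\bF_q$ twisted by $w$, and it cannot raise their ranks. Hence $H^1(X;(\bF_q)_w)\neq0$.

Choose a cocycle $c:\pi_1(X)\to\bF_q$ representing a non-zero class, so that $c(gh)=c(g)+w(g)c(h)$. Since $w(\mu_1)=-1$ and $q$ is odd, we can subtract a coboundary to get $c(\mu_1)=0$. Define
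\[
\rho(g)=\exp\big(2\pi\bfj\,c(g)/q\big)\,\theta_0(g).
\]
This is a homomorphism, because conjugation by $\theta_0(g)$ multiplies $\bfj$ by $w(g)$. Each $\rho(\mu_j)$ is purely imaginary, and $\rho(\mu_1)=\pm\bfi$. Take $g$ with $c(g)\ne0$. Replacing it by $g\mu_1$ if necessary, we have $w(g)=1$. Then $\rho(g)=\pm\exp(2\pi\bfj\,c(g)/q)$ does not commute with $\bfi$.
\end{proof}

\begin{Lemma}\label{lem_Q8}
Assume Condition (b) of Theorem \ref{thm_main}. Then $\pi_1(X)$ has a meridian-traceless representation onto the quaternion group $Q_8$.
\end{Lemma}

\begin{proof}
Let $y\in H^1(Y;\bZ/2)$ be the reduction of a surjection $H\to\bZ/4$. For each $j$, choose a map $f_j:F_j\to Y$ from a compact oriented surface whose only boundary circle parametrizes $K_j$. In the null-homotopic case, take $F_j$ to be a disk. Let $w\in H^1(X;\bZ/2)$ be dual to $\sum_j(f_j)_*[F_j]\in H_2(Y,L)$. We have $w(\mu_j)=1$ and $y(\mu_j)=0$, so $(w,y):\pi_1(X)\to(\bZ/2)^2$ is onto. Any lift to $Q_8$ is therefore onto and meridian-traceless.

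The obstruction to lifting is $w^2+wy+y^2$. Both squares vanish, since $w$ and $y$ lift to $\bZ/4$. The class $wy$ is dual to $\sum_j(f_j)_*\gamma_j\in H_1(Y,L;\bZ/2)$, where $\gamma_j\in H_1(F_j;\bZ/2)\cong H_1(F_j,\partial F_j;\bZ/2)$ is dual to $f_j^*y$. For a disk, $\gamma_j=0$. In general $y((f_j)_*\gamma_j)=\gamma_j\cdot\gamma_j=0$, so $(f_j)_*\gamma_j=0$ if $H_1(Y;\bZ/2)\cong\bZ/2$. In both cases $wy=0$.
\end{proof}

\begin{Definition}
As in \cite{XZ}, the link $L$ has \emph{minimal $\II^\natural$} if $\dim\II^\natural(Y,L,p)=2^{n-1}|H|$ for every $p\in L$. The \emph{linking graph} of $L$ has the components as vertices, with an edge whenever the linking number is non-zero.
\end{Definition}

The next two propositions are proved in Section \ref{sec_instanton}. Connected sums of pairs are always formed away from the links.

\begin{Proposition}\label{prop_sublink}
The inequalities \eqref{eqn_lower_bound} hold, and the first is an equality for local forests of unknots. If $L$ has minimal $\II^\natural$, then so does every non-empty sublink. If in addition $(Y,L)=(Y_1,L_1)\#(Y_2,L_2)$ with $L_1\ne\emptyset$, then $L_1\subset Y_1$ has minimal $\II^\natural$.
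\end{Proposition}

\begin{Proposition}\label{prop_count}
If all meridian-traceless $\SU(2)$--representations of $\pi_1(X)$ are abelian and no element of $\Theta$ is degenerate, then $L$ has minimal $\II^\natural$.
\end{Proposition}

Section \ref{sec_top} proves the following two statements.

\begin{Proposition}\label{prop_lk}
If $L$ has minimal $\II^\natural$, then each component bounds an embedded disk in $Y$, and $|\lk(K_i,K_j)|\le1$ for $i\ne j$.
\end{Proposition}

\begin{Proposition}\label{prop_surface}
Suppose $L$ has minimal $\II^\natural$ and $Y-L$ is irreducible. Let $L'$ be a sublink that is a local tree of unknots, with any orientation. Then $L'$ has a connected Seifert surface of genus zero that meets each component $K$ of $L-L'$ transversely in exactly $|\lk(L',K)|$ points.
\end{Proposition}

The last ingredient is proved in Section \ref{sec_cycles}.

\begin{Proposition}\label{prop_cycle}
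Suppose $Y-L$ is irreducible, the linking graph of $L$ is a cycle, and every proper non-empty sublink of $L$ is a local forest of unknots. Then $L$ does not have minimal $\II^\natural$.
\end{Proposition}

Granting these propositions, we prove the theorems.

\begin{proof}[Proof of Theorem \ref{thm_minimal}]
By Proposition \ref{prop_sublink}, it remains to show that a link with minimal $\II^\natural$ is a local forest of unknots. We use induction on $n$, for all $Y$ at once. The case $n=1$ is contained in Proposition \ref{prop_lk}.

Every sphere in $Y$ separates, so $(Y,L)$ is a connected sum of pairs with irreducible complements. The summands with non-empty links have minimal $\II^\natural$. If these are local forests, then so is $L$. We may thus assume that $Y-L$ is irreducible.

All proper sublinks are local forests by induction. If the linking graph contained a cycle, then a shortest cycle would be the linking graph of a sublink, and this sublink would have to be $L$. That contradicts Proposition \ref{prop_cycle}. Hence some component $K$ has degree at most one in the linking graph. By Proposition \ref{prop_lk}, and Proposition \ref{prop_surface} with $L'=K$, it bounds a disk that meets $L-K$ in at most one point. So $K$ is a split unknot or a meridian of the local forest $L-K$, and $L$ is a local forest.
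\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The ``if'' direction is part of Lemma \ref{lem_forest_reps}. Suppose there is no irreducible meridian-traceless representation. Lemma \ref{lem_Q8} excludes (b), so (a) holds. By Lemma \ref{lem_dihedral} and Proposition \ref{prop_count}, $L$ has minimal $\II^\natural$. It is a local forest by Theorem \ref{thm_minimal}, and Lemma \ref{lem_forest_reps} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_SL2}]
The group $\pi_1(\#^r\mathbb{RP}^3)$ is generated by involutions, so its $\SL(2,\bC)$--representations are central. Lemma \ref{lem_forest_reps} gives the ``if'' direction.

Suppose all meridian-traceless $\SL(2,\bC)$--representations are abelian. If $\theta\in\Theta$ were degenerate, there would be a non-zero cocycle $c:\pi_1(X)\to\bC_{\theta^2}$ with $c(\mu_1)=0$, and
\[
g\mapsto\begin{pmatrix}\theta(g)&c(g)\theta(g)^{-1}\\0&\theta(g)^{-1}\end{pmatrix}
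\]
would be non-abelian and meridian-traceless. So Proposition \ref{prop_count} and Theorem \ref{thm_minimal} apply. By Lemma \ref{lem_forest_reps}, $L$ is a local tree and all $\SL(2,\bC)$--representations of $\pi_1(Y)$ are central. In particular $H\cong(\bZ/2)^r$. By Ghosh, Sivek and Zentner \cite{GSZ}, a manifold with this homology and no irreducible $\SL(2,\bC)$--representation is $\#^r\mathbb{RP}^3$.
\end{proof}

\begin{remark}\label{rmk_examples}
(1) Let $Y$ be the lens space given by $5$--surgery on the right-handed trefoil, and let $L$ consist of two parallel, oppositely oriented meridians of the trefoil. Then $L$ is null-homologous and does not lie in a ball. Its exterior is the union of the trefoil exterior $E$ and $P\times S^1$, where $P$ is a pair of pants. The circle factor $h$ is the meridian of the trefoil, and $\partial P$ consists of $\mu_1$, $\mu_2$ and the surgery slope $s$. Let $\rho$ be a meridian-traceless $\SU(2)$--representation. If $\rho(h)=\pm1$, then $\rho$ is central on $\pi_1(E)$, so $\rho(\mu_2)=\pm\rho(\mu_1)$. Otherwise $\rho(\mu_1)$ and $\rho(\mu_2)$ lie in the circle through $\rho(h)$, so $\rho(s)=\pm1$. As $h$ generates $\pi_1(Y)$, the group $\rho(\pi_1(E))$ lies in that circle too. In both cases $\rho$ is abelian.

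(2) Let $F$ be a torus with one hole, and fill $F\times S^1$ along the circle factor. The core is a non-trivial null-homologous knot in $\#^2(S^1\times S^2)$. Its meridian is central in the knot group, so its meridian-traceless representations are abelian.
\end{remark}

\section{Singular instanton Floer homology}\label{sec_instanton}

\subsection{Background}
Consider triples $\cT=(Z,\Lambda,\omega)$, where $Z$ is a closed connected oriented $3$--manifold, $\Lambda$ is a link, and $\omega$ is an embedded $1$--manifold with $\omega\cap\Lambda=\partial\omega$. For admissible triples, \cite{KM-unknot} defines a relatively $\bZ/4$--graded vector space $\II(\cT)$ over $\bC$. It carries operators $\mu(\pt)$ and $\muu(\alpha)$, $\alpha\in H_2(Z)$, and a cobordism map intertwines the operators of classes that are homologous in the cobordism \cite[Section 2]{XZ-tangle}. Up to isomorphism, this structure depends on $\omega$ only through $[\omega]\in H_1(Z,\Lambda;\bZ/2)$.

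We call $\cT$ \emph{good} if $\omega$ is a non-empty union of arcs and each component of $\Lambda$ contains at most one of their endpoints. Good triples are admissible. One example is the triple $\cH$ formed by the Hopf link in $S^3$ and an arc between its components, for which $\II(\cH)\cong\bC$. An \emph{earring} on a component is a small meridian together with a short arc joining it to that component. By definition, $\II^\natural(Y,L,p)$ is the homology of $(Y,L)$ with an earring at $p$, while $\II^\sharp(Y,L)=\II((Y,L,\emptyset)\#\cH)$ and $\II^\sharp(Y)=\II^\sharp(Y,\emptyset)$.

An oriented sublink $J\subset\Lambda$ disjoint from $\omega$ determines a local system, and with it a finitely generated free complex over $\bC[t,t^{-1}]$ on which $\muu(\alpha)$ acts; see \cite[Section 3.9]{KM-YAFT} and \cite[Section 3]{XZ-forest}. Setting $t=1$ gives the complex for $\II(\cT)$. We write $\II_J(\cT)$ for the homology over the field $\bC(t)$. Thus
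\begin{equation}\label{eqn_semicontinuity}
\dim_{\bC(t)}\II_J(\cT)\le\dim_\bC\II(\cT),
\end{equation}
with equality for $J=\emptyset$.

An oriented cobordism $S\subset[0,1]\times Z$ from $J$ to $J'$, disjoint from the product on $(\Lambda-J)\cup\omega$, induces a map $\II(S)$ over either field. We write $\doteq$ for equality up to a non-zero scalar. Along $S$ the adjoint bundle reduces to $\SO(2)$, so a point $z\in S$, called a \emph{dot}, defines an Euler class $\sigma_z$ on the configuration space. Evaluating it on two-dimensional moduli spaces gives a map $\II(S;z)$. This map is compatible with composition and does not change when $z$ moves within a component of $S$; see \cite[Section 2]{KM-relations}.

We use the following known results.

\begin{enumerate}
\item[(I1)] \emph{Skein triangle} \cite[Section 6]{KM-unknot}. If three admissible triples differ only in a ball disjoint from $\omega$, where they are a crossing and its two smoothings, then the band cobordisms between them form an exact triangle. Applied to a crossing with a small meridian, this shows that adding a meridian or an earring at most doubles $\dim\II$ (compare \cite[proof of Proposition 3.9]{XZ}).

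\item[(I2)] \emph{Torus excision} \cite[Theorem 5.6]{KM-unknot}. For $i=1,2$, let $T_i$ be a separating torus in $\cT_i$ that misses the link and meets $\omega_i$ transversely once. Cut along both tori and reglue crosswise by a diffeomorphism matching the two points, obtaining $\cT_1'$ and $\cT_2'$. Then $\II(\cT_1)\otimes\II(\cT_2)\cong\II(\cT_1')\otimes\II(\cT_2')$. The isomorphism comes from a connected cobordism that is a product away from the tori. Since the tori miss the links, the proof applies equally to $\II_J$; it is used in that form in \cite{KM-Ras,XZ}.

\item[(I3)] \emph{Homotopy invariance} \cite[Proposition 3.2]{XZ-forest}. A homotopy of $J$ in $Z-\omega$, during which $J$ may cross itself and $\Lambda-J$, induces an isomorphism of $\II_J$. It is a composition of cobordism maps, so it is homogeneous and intertwines the operators $\muu(\alpha)$.

\item[(I4)] \emph{The unknot} \cite[Section 8]{KM-unknot}, \cite{KM-Ras,Gong}. Let $V$ be $\II^\sharp$ of the unknot in $S^3$, either over $\bC$ or over $\bC(t)$ with $J$ the unknot. It has a basis $v_+,v_-$, in degrees $0$ and $2$, given by a disk and a dotted disk. (The critical set is a non-degenerate $2$--sphere, on which $\sigma_z$ is non-zero.) The standard genus-one cobordism induces a map $h:V\to V$ of degree $2$. Over $\bC$ we have $h(v_+)\doteq v_-$, and over $\bC(t)$ the map $h$ is invertible.

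\item[(I5)] \emph{Sutures} \cite[Proposition 5.7]{KM-unknot}, \cite[Proposition 5.1]{Xie}. The homology of $(Y,L)$ with one earring on each component is isomorphic to $\KHI(Y,L)$, the sutured instanton homology of $X$ with two meridional sutures on each boundary torus. The proof is by torus excisions near $L$ and makes no use of the ambient manifold.
\end{enumerate}

\begin{Lemma}\label{lem_excision}
Let $\cT$ be a good triple. The following hold, the first two over either field.
\begin{enumerate}
\item $\II(\cT\#(Y',L',\emptyset))\cong\II(\cT)\otimes\II^\sharp(Y',L')$, naturally for cobordisms of $L'$ with at most one dot.
\item If a component contains an endpoint of $\omega$, then an integer surgery on it, which replaces it by the core of the new solid torus, preserves the dimension of the homology.
\item On $\II(\cT)$, the operator $\mu(\pt)$ is a scalar that does not depend on $\cT$.
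\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K$ contain an endpoint of $\omega$, and take $T_1=\partial N(K)$ in (I2).

For (1), take $\cT_2=(Y',L',\emptyset)\#\cH$, where the sum is formed inside a tubular neighborhood of one component of the Hopf link. Exchange this neighborhood with $N(K)$, matching the meridians. The results are $\cT\#(Y',L',\emptyset)$ and $\cH$. Naturality holds because the excision cobordism is a product over the summand.

For (2), let $\mu$ be the meridian and $\lambda$ the surgery slope. Any two of the slopes $\mu$, $\lambda$, $\lambda+\mu$ intersect once. Write $\cT_2=\cH$ as the union of solid tori with meridians $\lambda$ and $\lambda+\mu$, and exchange the first with $N(K)$. The results are the surgered triple and $\cH$.

For (3), take $(Y',L')=(S^3,\emptyset)$ in (1). The cobordism is connected, so the actions of $\mu(\pt)$ on the two factors of $\II(\cT)\otimes\II(\cH)$ agree.
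\end{proof}

\subsection{Homology invariance}
We strengthen (I3) by a neck-cutting argument. Kronheimer and Mrowka use relations of this kind for a similar purpose in the setting of webs \cite[Section 5]{KM-web}.

\begin{Lemma}\label{lem_tube}
Let $S$ be an oriented cobordism between good triples, as above. Let $S'$ be obtained from $S$ by attaching a tube, compatibly with the orientation, with both feet on one component. Then $\II(S')\doteq\II(S\#T^2)$ over either field, where a standard torus is added to that component.
\end{Lemma}

\begin{proof}
Suppose a $4$--ball $B$ misses the product on $(\Lambda-J)\cup\omega$, and $\partial B$ meets $S$ in a $k$--component unlink $U_k$. Let $C\subset B$ be an oriented surface bounded by $U_k$, with at most one dot. It defines a class $[C]\in V^{\otimes k}$, and a cobordism $S_C$ in which $C$ replaces $S\cap B$. Join $B$ to the incoming end by an arc that misses all the surfaces. This expresses $S_C$ as the split union of a product with $C$, followed by a cobordism that does not depend on $C$. By Lemma \ref{lem_excision}(1), there is a fixed linear map $\Phi$ with
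\begin{equation}\label{eqn_local}
\II(S_C)\doteq\Phi(\,\cdot\otimes[C]).
\end{equation}
The scalar comes from orientation and framing conventions for the underlying surface, so it does not depend on the position of the dot.

Take $B$ to be a neighborhood of the solid tube. Then $S\cap B$ is a standard pair of disks, and $S'\cap B$ is a standard annulus $A$. Their Euler characteristics differ by two, so $[A]$ has degree $2$. Hence $[A]=a\,v_-\otimes v_++b\,v_+\otimes v_-$ for universal constants $a$ and $b$. Let $z_1,z_2$ be points on the two disks. They lie on one component of $S$, so \eqref{eqn_local} gives
\[
\II(S')\doteq a\II(S;z_1)+b\II(S;z_2)=(a+b)\II(S;z_1).
\]
The right side is the same for all such tubes, including the one that produces $S\#T^2$.
\end{proof}

\begin{Proposition}\label{prop_homology}
Let $\cT=(Z,\Lambda_0\cup J,\omega)$ and $\cT'=(Z,\Lambda_0\cup J',\omega)$ be good triples, with $J$ and $J'$ oriented and disjoint from $\omega$. Suppose there is a bijection between the components of $J$ and $J'$ that preserves their classes in $H_1(Z;\bZ)$. Then there is a homogeneous isomorphism $\II_J(\cT)\cong\II_{J'}(\cT')$ that intertwines the operators $\muu(\alpha)$.
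\end{Proposition}

\begin{proof}
By general position, it suffices to replace one component $K$ by a disjoint homologous knot $K'$. Let $G$ be the graph formed by $\omega$ and all the other components. The kernel of $H_1(Z-G)\to H_1(Z)$ is the image of $H_2(Z,Z-G)\cong H^1(G)$. Since $\omega$ is a subforest of $G$, this kernel is generated by meridians of edges outside $\omega$. A crossing change of $K$ with such an edge adds or subtracts its meridian. By (I3), we may therefore assume that $K$ and $K'$ are homologous in $Z-G$.

Choose a connected oriented surface $F\subset Z-G$, of genus $g$, with $\partial F=K'-K$. It is built from a collar of $K$ by attaching $2g$ bands. Let $S_j$ be the cobordism given by the first $j$ band moves, and let $D_j$ be $S_j$ followed by its reverse. A band move followed by its reverse is a product with one tube attached. So $D_j$ is obtained from $D_{j-1}$ by attaching an oriented tube. Both feet lie on the part of $D_{j-1}$ that comes from $K$, which is connected. Repeated use of Lemma \ref{lem_tube} gives
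\[
\II(D_{2g})\doteq\II(D_{2g-1}\#T^2)\doteq\dots\doteq\II(D_0\#\,2g\,T^2).
\]
Over $\bC(t)$ we have $h^{2g}(v_+)\doteq v_+$ by (I4). Applying \eqref{eqn_local} with $k=1$, we see that the last map is a non-zero multiple of $\II(D_0)$, which is the identity. Hence $\II(S_{2g})$ is injective. Exchanging $K$ and $K'$ shows that the dimensions agree, so $\II(S_{2g})$ is the required isomorphism.
\end{proof}

\subsection{Bounds for $\II^\natural$}

\begin{proof}[Proof of Proposition \ref{prop_sublink}]
Let $K$ be a component that does not contain $p$. It is homologous to a split unknot. By \eqref{eqn_semicontinuity}, Proposition \ref{prop_homology} with $J=K$, and Lemma \ref{lem_excision}(1),
\begin{equation}\label{eqn_remove}
\dim\II^\natural(Y,L,p)\ge2\dim\II^\natural(Y,L-K,p).
\end{equation}
For a knot, $\dim\KHI\ge\dim\II^\sharp(Y)\ge|H|$ by \cite[Theorem 1.2]{LY-Heegaard} and \cite[Corollary 1.4]{Scaduto}. With (I5) and \eqref{eqn_remove}, this proves \eqref{eqn_lower_bound} and the claim about sublinks.

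A local forest is built from its marked component by adding meridians and split unknots, and each step at most doubles the dimension. The marked unknot alone has $\II^\natural=\II^\sharp(Y)$. This gives the equality for local forests.

For the last claim, $L_1$ has minimal $\II^\natural$ as a link in $Y$. Lemma \ref{lem_excision}(1) gives $\II^\natural(Y,L_1,p)\cong\II^\natural(Y_1,L_1,p)\otimes\II^\sharp(Y_2)$, so both factors attain their lower bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_count}]
Say $p\in K_1$. We use \cite[Lemmas 3.1 and 3.2]{XZ}, whose proofs only involve a ball around the earring and apply in any $Y$. The critical points for $\II^\natural(Y,L,p)$ correspond to the meridian-traceless representations with $\rho(\mu_1)=\bfi$. At an abelian $\rho$, the kernel of the Hessian is
\[
\ker\Big(H^1(X;\ad\rho)\to\bigoplus_jH^1(\mu_j;\ad\rho)\Big).
\]
By hypothesis, the critical points are the $\theta\in\Theta$ with $\theta(\mu_1)=\bfi$. There are $2^{n-1}|H|$ of them by \eqref{eqn_H1}. We have $\ad\theta=\bR\oplus\bC_{\theta^2}$, where $H^1(X;\bR)$ is detected by the meridians and $H^1(X;\bC_{\theta^2})=0$. So all critical points are non-degenerate, and $\dim\II^\natural(Y,L,p)\le2^{n-1}|H|$. The reverse inequality is \eqref{eqn_lower_bound}.
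\end{proof}

\subsection{Eigenvalues and the Thurston norm}
Let $\Sigma\subset Z$ be a closed connected oriented surface of genus $g$ that meets $\Lambda$ transversely in $N$ points, where $N\ge3$ is odd. Put $x_\Lambda(\Sigma)=2g-2+N$. Let $\II(\cT|\Sigma)$ be the simultaneous generalized eigenspace of $\mu(\pt)$ and $\muu([\Sigma])$ for the eigenvalues $2$ and $x_\Lambda(\Sigma)$. We call $\Sigma$ \emph{minimizing} if its intersection with the exterior of $\Lambda$ minimizes the Thurston norm. Equivalently, it minimizes that norm among closed surfaces homologous to $\Sigma$ in $Z$ \cite[Section 2.2]{XZ-torus}. We need three results of Xie and Zhang.

\begin{enumerate}
\item[(N1)] On the generalized $2$--eigenspace of $\mu(\pt)$, the eigenvalues of $\muu([\Sigma])$ are integers of absolute value at most $x_\Lambda(\Sigma)$ \cite[Proposition 6.1]{XZ-tangle}.
\item[(N2)] Let $\cT_2$ be obtained by cutting two copies of $\cT$ along $\Sigma$ and gluing them crosswise. Then $\II(\cT_2|\Sigma)\cong\II(\cT|\Sigma)^{\otimes2}$. This is a case of \cite[Theorem 6.4]{XZ-tangle}.
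\item[(N3)] If $Z-\Lambda$ is irreducible, $\omega$ is closed, $\Sigma$ is minimizing, and $|\Sigma\cdot\Lambda|\ge3$ for some orientation of $\Lambda$, then $\II(\cT|\Sigma)\ne0$ \cite[Theorem 2.1]{XZ-torus}.
\end{enumerate}

\begin{Lemma}\label{lem_norm}
Let $\cT=(Z,\Lambda,\omega)$ be a good triple with $H_2(Z;\bZ)=\bZ\alpha$. Suppose that $\sum_K|\alpha\cdot K|$, summed over the components of $\Lambda$, is odd and at least $3$, and that $|\alpha\cdot K|=1$ whenever $K$ meets $\omega$. Let $x_0$ be the minimum of $x_\Lambda(\Sigma)$ over connected surfaces representing $\alpha$. Then the eigenvalues of $\muu(\alpha)$ on $\II(\cT)$ have absolute value at most $x_0$. If $Z-\Lambda$ is irreducible, then $x_0$ is an eigenvalue.
\end{Lemma}

\begin{proof}
Any surface representing $\alpha$ has a non-separating component. The class of that component is primitive, hence equal to $\pm\alpha$. So a connected $\Sigma$ that realizes $x_0$ is minimizing.

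Assume that $Z-\Lambda$ is irreducible. The triple $\cT_2$ in (N2) is a connected double cover of $\cT$, so its link complement is irreducible. The two lifts of $\Sigma$ are homologous, and the Thurston norm is multiplicative under finite covers \cite[Corollary 6.13]{Gabai}. Thus each lift is minimizing. A component that meets $\omega$ has connected preimage, which contains two endpoints of the lifted arcs. The lift of $\omega$ can therefore be replaced by a closed $1$--manifold in the same relative class modulo $2$. By (N3) and (N2), $\II(\cT|\Sigma)\ne0$, which proves the second claim.

This applies, for example, to three parallel circles in $S^1\times S^2$ with one arc. Hence the scalar in Lemma \ref{lem_excision}(3) is $2$, and the first claim follows from (N1).
\end{proof}

\section{Topological properties from instantons}\label{sec_top}

\subsection{Components and linking numbers}
For an element $f$ of an integral group ring, $\|f\|$ denotes the sum of the absolute values of its coefficients.

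\begin{proof}[Proof of Proposition \ref{prop_lk}]
By Proposition \ref{prop_sublink} and (I5), each component $K$ satisfies $\dim\KHI(Y,K)=\dim\II^\sharp(Y)=|H|$. A null-homologous knot with this property bounds a disk \cite[Theorem 1.5]{LY-enhanced}.

For the second claim we may assume that $L=K_1\cup K_2$ and $\ell=\lk(K_1,K_2)>0$. Write $x,y$ for the meridians in multiplicative notation. Using \eqref{eqn_H1}, expand the Turaev torsion of $X$ as
\[
\tau(X)=\sum_{g\in H}\tau_g(x,y)\,g,\qquad \tau_g\in\bZ[x^{\pm1},y^{\pm1}],
\]
and put $Q_g=(x-1)(y-1)\tau_g$. The enhanced Euler characteristic of $\KHI(Y,L)$ is $(x-1)(y-1)\tau(X)$; see \cite[Theorem 1.1 and the remark after it]{LY-enhanced} and \cite{FJR}. With (I5) and (I1), this gives
\begin{equation}\label{eqn_torsion}
\sum_{g\in H}\|Q_g\|\le\dim\KHI(Y,L)\le2\dim\II^\natural(Y,L,p)=4|H|.
\end{equation}

The exterior $X_1$ of $K_1$ is $(S^1\times D^2)\#Y$. Its torsion vanishes at the non-trivial characters of $H$ and equals $|H|/(x-1)$ at the trivial one. So $\tau(X_1)=(x-1)^{-1}\sum_{g\in H} g$, up to sign and a power of $x$. The class of $K_2$ in $H_1(X_1)$ is $x^\ell$. The gluing formula \cite[Section VII.1]{Turaev} says that $\tau(X)|_{y=1}=(x^\ell-1)\tau(X_1)$, with the same ambiguity. Hence, up to signs and monomials,
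\begin{equation}\label{eqn_Torres}
\tau_g(x,1)=\frac{x^\ell-1}{x-1},\qquad \tau_g(1,y)=\frac{y^\ell-1}{y-1}\qquad\text{for every }g\in H,
\end{equation}
where the second formula follows by symmetry.

In particular $Q_g\ne0$. Every row and column of its matrix of coefficients sums to zero. So there are at least two non-zero rows, each of norm at least two, and $\|Q_g\|\ge4$. Equality holds only if $Q_g$ is $\pm(x^a-1)(y^b-1)$ times a monomial, with $a,b\ge1$. By \eqref{eqn_torsion}, equality does hold. Then $\tau_g(x,1)$ is divisible by $b$ and $\tau_g(1,y)$ is divisible by $a$. Now \eqref{eqn_Torres} gives $a=b=1$, and so $\ell=1$.
\end{proof}

\subsection{Seifert surfaces of sublinks}
The next argument adapts \cite[Proposition 4.1]{XZ}, with Proposition \ref{prop_homology} in place of homotopy invariance.

\begin{proof}[Proof of Proposition \ref{prop_surface}]
Let $r$ be the number of components of $L'$. If $\sum_{K\subset L-L'}|\lk(L',K)|$ is odd, set $J=L-L'$. Otherwise let $J$ be $L-L'$ together with a small meridian of one component of $L'$. Orient $J$, and let $k$ be its number of components. The integer
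\[
N_0=2r+\sum_{K\subset J}|\lk(L',K)|
\]
is odd and at least $3$. Let $\cT_Y$ be the good triple obtained from $(Y,L'\cup J)$ by placing an earring on each component of $L'$.

\emph{Step 1: the local system does not lower the dimension.} By minimality and (I1),
\[
\dim\II(\cT_Y)\le2^{r-1}\cdot2^{r+k-1}|H|=2^k4^{r-1}|H|.
\]
Proposition \ref{prop_homology} allows us to replace $J$ by a split unlink in $\II_J$. Since $L'$ lies in a ball, Lemma \ref{lem_excision}(1) and (I5) give
\[
\dim\II_J(\cT_Y)=2^k\dim\KHI(S^3,L')\dim\II^\sharp(Y)\ge2^k4^{r-1}|H|.
\]
Here we used $\dim\KHI(S^3,L')\ge2^{r-1}\det(L')=4^{r-1}$, from \cite[proof of Proposition 4.1]{XZ}. By \eqref{eqn_semicontinuity}, the two dimensions are equal.

\emph{Step 2: surgery.} The oriented link $L'$ bounds a connected planar surface $F_0$, namely a disk or a boundary connected sum of Hopf bands. Perform surgery on $L'$ with the framing given by $F_0$, keeping the cores in the link. Call the result $\cT=(Z,\Lambda,\omega)$. By Lemma \ref{lem_excision}(2),
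\begin{equation}\label{eqn_no_jump}
\dim\II_J(\cT)=\dim\II(\cT).
\end{equation}
Let $\ell_{ij}$ be the linking numbers within $L'$. The framing on the $i$--th component is $-\sum_{j\ne i}\ell_{ij}$, so the kernel of the linking matrix is defined by the equations $\sum_{j\ne i}\ell_{ij}(a_j-a_i)=0$. Removing the leaves of the tree one at a time shows that all solutions are constant. Hence $b_1(Z)=1$.

The surface $F_0$ closes up to a sphere $\Sigma_0$ that meets each core and each earring once. Its class $\alpha$ generates $H_2(Z;\bZ)$, and $\alpha\cdot K=\lk(L',K)$ for $K\subset J$. The complement $Z-\Lambda$ is obtained from $Y-L$ by removing small meridians, so it is irreducible \cite[Section 2.1]{XZ-torus}.

\emph{Step 3: the eigenvalues.} Since $\Sigma_0$ is connected and non-separating, each component $K$ of $J$ is homologous in $Z$ to a knot that meets $\Sigma_0$ in $|\alpha\cdot K|$ points. Let $J'$ be a link of such knots, and let $\cT'$ be the triple with $J'$ in place of $J$. The link of $\cT'$ meets $\Sigma_0$ in $N_0$ points. By Lemma \ref{lem_norm}, the eigenvalues of $\muu(\alpha)$ on $\II(\cT')$ have absolute value at most $N_0-2$.

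By Proposition \ref{prop_homology}, $\muu(\alpha)$ has the same characteristic polynomial $P_t$ on $\II_J(\cT)$ and on $\II_{J'}(\cT')$. For either triple, let $M$ be the homology over $\bC[t,t^{-1}]$ modulo its torsion. This is a free module, so $P_t$ has coefficients in $\bC[t,t^{-1}]$. By the universal coefficient theorem, $M/(t-1)M$ is a subquotient of the homology over $\bC$, compatibly with $\muu(\alpha)$. Its characteristic polynomial is $P_1$. For $\cT'$, this shows that the roots of $P_1$ have absolute value at most $N_0-2$. For $\cT$, the subquotient is all of $\II(\cT)$ by \eqref{eqn_no_jump}. So the same bound holds for all eigenvalues on $\II(\cT)$.

\emph{Step 4: the surface.} By Lemma \ref{lem_norm}, $\alpha$ is represented by a connected surface $\Sigma$ of genus $g$ that meets $\Lambda$ in $N$ points, with $2g-2+N\le N_0-2$. The algebraic intersection numbers force $N\ge N_0$. Thus $g=0$, and $\Sigma$ meets every component $K$ of $\Lambda$ in exactly $|\alpha\cdot K|$ points. In particular it meets each core once. Removing a neighborhood of the cores from $\Sigma$ leaves the required Seifert surface.
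\end{proof}

\section{Eliminate cycles}\label{sec_cycles}

\subsection{The link L8n8}\label{subsec_L8n8}
Let $W\subset S^3$ be the closure of the trivial $2$--braid together with two parallel, mutually unlinked copies of its axis. This is the link L8n8. Let $p$ be a point on the first axis.

\begin{Proposition}\label{prop_L8n8}
$\dim\II^\natural(S^3,W,p)>8$.
\end{Proposition}

We use the absolute $\bZ/4$--grading on $\II^\natural$ from \cite[Proposition 4.4]{KM-unknot}. The unknot is in degree $0$, and a cobordism $S\subset[0,1]\times S^3$ from $L_0$ to $L_1$ has degree $-\chi(S)+b_0(L_1)-b_0(L_0)$. So a band move has degree $0$, $1$ or $2$ according as it lowers, preserves or raises the number of components. We write $\II^\natural_d$ for the part of degree $d$.

Suppose the marked component of an $n$--component link in $S^3$ is unknotted, and let $J$ consist of the other components. By (I3) and Lemma \ref{lem_excision}(1), the homology over $\bC(t)$ is $V^{\otimes(n-1)}$ up to a shift. The Euler characteristic of $\II^\natural$ is therefore $\pm2^{n-1}$, and
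\begin{equation}\label{eqn_parity}
\dim\II^\natural>2^{n-1}\iff\II^\natural\text{ is non-zero in both parities.}
\end{equation}

Let $\beta$ be a generator of the $2$--strand braid group. Choose its handedness so that, at a crossing with the sign of $\beta$, the triangle (I1) runs from the crossing to the oriented smoothing and then to the other smoothing. Let $T_k$ be the closure of $\beta^k$ together with its axis, with the base point on the axis. Let $T_\infty$ be defined in the same way from the cap--cup tangle. It is a two-component unlink, so $\II^\natural(T_\infty)=V$. The links $T_{\pm2}$ are the torus link $T(3,3)$ and its mirror, and \cite[proof of Proposition 4.2]{XZ} gives
\begin{equation}\label{eqn_T33}
\dim\II^\natural(T_{\pm2})=6.
\end{equation}
Varying the twisting inside a fixed ball $B$ that meets both strands, we get exact triangles
\[
V\xrightarrow{\ \iota_k\ }\II^\natural(T_k)\xrightarrow{\ \pi_k\ }\II^\natural(T_{k-1})\xrightarrow{\ \partial_{k-1}\ }V.
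\]
The degrees of $(\iota_k,\pi_k,\partial_{k-1})$ are $(2,0,1)$ for even $k$ and $(1,2,0)$ for odd $k$.

The bands of $\iota_k$ and $\partial_k$ are reverses of each other. For even $k$, their composite is the product on $T_\infty$ with an oriented tube attached to the unmarked component. Lemma \ref{lem_tube} and (I4) give
\begin{equation}\label{eqn_handle}
\partial_k\iota_k(v_+)\doteq v_-\qquad(k\text{ even}).
\end{equation}

\begin{Lemma}\label{lem_Tk}
\begin{enumerate}
\item $\II^\natural(T_0)$ lies in even degrees.
\item $\II^\natural_3(T_{-2})\neq0$.
\item $\II^\natural_2(T_2)$ is non-zero, and is spanned by $\iota_2(v_+)$ and $\pi_3\pi_4\big(\II^\natural_0(T_4)\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The link $T_0$ is a tree of three unknots, so its homology has dimension $4$ and lies in one parity by \eqref{eqn_parity}. It contains the non-zero class $\iota_0(v_+)$ of degree $2$.

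(2) By (1), the image of $\pi_0$ is even. So $\partial_{-1}$ embeds the odd part of $\II^\natural(T_{-1})$ in $\ker\iota_0$, which is contained in $\bC v_-$ by \eqref{eqn_handle}. That odd part therefore lies in degree $1$. The odd part of $\II^\natural(T_{-2})$ is killed by $\partial_{-2}$, so it is in the image of $\pi_{-1}$ and lies in degree $3$. It is non-zero by \eqref{eqn_T33} and \eqref{eqn_parity}.

(3) The map $\partial_2$ sends $\II^\natural_2(T_2)$ into $\bC v_-$, and it is non-zero on $\iota_2(v_+)$. Its kernel in degree $2$ is $\pi_3(\II^\natural_0(T_3))$. The map $\partial_3$ has odd degree, so it kills $\II^\natural_0(T_3)$. Hence $\II^\natural_0(T_3)=\pi_4(\II^\natural_0(T_4))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_L8n8}]
For $k\in\bZ\cup\{\infty\}$, let $W_k$ be $T_k$ with a second copy of the axis, so that $W=W_0$. Draw this copy as a belt around the two strands, inside a ball $B'$ disjoint from $B$ and from the first axis. Orient the belt so that its four crossings have the sign of $\beta$, and smooth one of them. Either smoothing joins the belt to one strand, which then winds once around the other strand. The two smoothings traverse the belt in opposite directions, so the tangle in $B'$ becomes $\beta^2$ or $\beta^{-2}$. The oriented smoothing keeps the signs of the remaining crossings, so it gives $\beta^2$. We obtain exact triangles
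\begin{equation}\label{eqn_belt}
\II^\natural(W_k)\longrightarrow\II^\natural(T_{k+2})\xrightarrow{\ f_k\ }\II^\natural(T_{k-2})\longrightarrow\II^\natural(W_k),
\end{equation}
where $\infty\pm2=\infty$. The three maps have degrees $0$, $1$ and $2$.

Band moves in $B$ commute up to sign with band moves in $B'$. Therefore
\[
f_0\,\iota_2=\pm\,\iota_{-2}\,f_\infty,\qquad f_0\,\pi_3\pi_4=\pm\,\pi_{-1}\pi_0\,f_2.
\]
The map $f_\infty:V\to V$ has odd degree, so it is zero. The map $f_2$ sends $\II^\natural_0(T_4)$ to $\II^\natural_1(T_0)$, which is zero by Lemma \ref{lem_Tk}(1). By Lemma \ref{lem_Tk}(3), it follows that
\[
f_0:\II^\natural_2(T_2)\to\II^\natural_3(T_{-2})
\]
vanishes. Its source and target are both non-zero. By the exactness of \eqref{eqn_belt}, $\II^\natural_2(W)$ surjects onto the source, and the target injects into $\II^\natural_1(W)$. So both parities occur in $\II^\natural(W)$, and \eqref{eqn_parity} applies.
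\end{proof}

\subsection{Cycles of arbitrary length}

\begin{proof}[Proof of Proposition \ref{prop_cycle}]
Suppose $L$ has minimal $\II^\natural$. Orient the components, number them along the cycle, and put $\ell_{ij}=\lk(K_i,K_j)$. Thus $\ell_{ij}=\pm1$ for adjacent components, and $\ell_{ij}=0$ for all other pairs. Note that if $L$ lies in a ball, then $Y=S^3$, because $Y-L$ is irreducible.

\emph{Case 1: $n=3$.} Orient $L'=K_1\cup K_2$ so that $\lk(L',K_3)=0$. By Proposition \ref{prop_surface}, $L'$ bounds an annulus disjoint from $K_3$. So $L$ is obtained from the local Hopf link $K_1\cup K_3$ by adding a parallel copy of $K_1$ with framing $\pm1$. Hence $(Y,L)=(S^3,T_{\pm2})$, which contradicts \eqref{eqn_T33}.

\emph{Case 2: $n\ge4$.} Identify $H_2(X,\partial X)\cong H^1(X)$ with $\bZ^n$ by evaluation on the meridians, and let $x$ be the Thurston seminorm \cite{Thurston}. Put $\epsilon=-\ell_{1,n}\ell_{n-1,n}$, and consider the classes
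\[
a=(1,a_2,\dots,a_{n-1},0),\qquad a_2,\dots,a_{n-2}\in\{\pm1\},\quad a_{n-1}=\epsilon.
\]
Each of them specifies an orientation of the local chain $L'=L-K_n$ with $\lk(L',K_n)=0$. By Proposition \ref{prop_surface}, $a$ is represented by a connected planar surface with $n-1$ boundary circles, so $x(a)\le n-3$. Averaging over the two values of $a_2$ gives
\begin{equation}\label{eqn_upper}
x(b)\le n-3,\qquad\text{where }b=(1,0,a_3,\dots,a_{n-1},0).
\end{equation}

Let $F$ be a norm-minimizing surface for $b$ whose boundary on each torus consists of coherently oriented essential curves. On $\partial N(K_2)$ these curves are meridians, and their number is
\[
d=|\ell_{12}+a_3\ell_{23}|\in\{0,2\}.
\]
Cap them off to get a surface $F'$ in the exterior $X'$ of $L-K_2$. A component of $F'$ that contains a cap is not a sphere, because it has non-zero intersection number with $K_2$. It is not a disk either: each component of $L-K_2$ links another one, so each torus of $\partial X'$ injects in $H_1(X')$. It follows that $x(b)\ge x'(b)+d$, where $x'$ is the Thurston seminorm of $X'$.

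The link $L-K_2$ is the local chain $K_3,K_4,\dots,K_n,K_1$. Its exterior in $S^3$ is a union of copies of $(\text{pair of pants})\times S^1$, one for each of $K_4,\dots,K_n$, with the meridian of that component as the fiber. The connected sum with $Y$ does not affect the norm. By \cite[Section 11]{EN},
\[
x'(b)=\sum_{i=4}^n|b_i|=n-4.
\]
Comparing with \eqref{eqn_upper}, we find $d\le1$, and hence $d=0$. If $n\ge5$, then the sign $a_3$ is arbitrary, and one choice gives $d=2$. This is a contradiction.

So $n=4$, $d=0$ and $x(b)\le1$. The boundary of $F$ now consists of one zero-framed longitude of $K_1$ and one of $K_3$. Neither is null-homologous in $X$, so they lie on the same component of $F$. If this component has genus $g$, then $2g\le x(b)\le1$, so it is an annulus. Thus $L$ is obtained from the local chain $K_2,K_1,K_4$ by adding a zero-framed parallel copy of the middle component. Hence $(Y,L)=(S^3,W)$, which contradicts Proposition \ref{prop_L8n8}.
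\end{proof}

\end{document}
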